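\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bo}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Superrigidity via Wirtinger's inequality]{Superrigidity in infinite dimension and finite rank\\ via Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
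We give an elementary proof of Duchesne's superrigidity theorem for uniform lattices acting on nonpositively curved Hilbert manifolds of finite telescopic dimension. The harmonic map is replaced by finitely many points, and the Bochner formula by Wirtinger's inequality. We also show that the higher rank assumption has to be imposed on each simple factor.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Geometric superrigidity}
By Margulis' superrigidity theorem \cite{Mar}, the unbounded Zariski dense representations of an irreducible higher rank lattice in simple algebraic groups come from the ambient group. Geometric versions replace the target group by a space of nonpositive curvature and look for an invariant totally geodesic copy of the symmetric space. For uniform lattices and finite dimensional manifolds, such results are due to Mok, Siu and Yeung \cite{MSY} and to Jost and Yau \cite{JY}, who used harmonic maps. For lattices in products, Monod \cite{Mon} and Gelander, Karlsson and Margulis \cite{GKM} studied metric targets that need not be locally compact.

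Motivated by a conjecture of Gromov, Duchesne \cite{Duc} treated manifolds of infinite dimension. We call \emph{Hadamard manifold} a complete simply connected Riemannian manifold of nonpositive sectional curvature, modeled on a separable Hilbert space. It has \emph{finite telescopic dimension} if its asymptotic cones have uniformly bounded geometric dimension \cite{CL}. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.2]{Duc}}]\label{main}
Let $G$ be a connected semisimple Lie group with finite center, of higher rank in the sense that each simple factor has real rank at least $2$. Let $\Gamma$ be an irreducible uniform lattice of $G$, acting by isometries on a Hadamard manifold $N$ of finite telescopic dimension.

If $\Gamma$ fixes no point of $N\cup\bo N$, then some product of irreducible factors of the symmetric space of $G$, suitably rescaled, has a $\Gamma$-equivariant isometric totally geodesic embedding in $N$.
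\end{theorem}

The meaning of ``higher rank'' is discussed in \S\ref{meaning}. The assumption of \cite{Duc} that $\Gamma$ is torsion free will not be needed.

The proof in \cite{Duc} has three ingredients. The Sobolev theory of Korevaar and Schoen \cite{KS93,KS99} produces a Lipschitz harmonic map. Elliptic regularity for Hilbert valued maps, as in \cite{DP}, makes it smooth. The $4$-tensor and the Bochner formula of \cite{MSY} make it totally geodesic, with a further argument when $G$ is not simple. We use none of them. No differential equation is solved, and all groups $G$ are treated at once, without classification. Besides standard facts on CAT(0) spaces and Lie groups, we quote an intersection theorem of Caprace and Lytchak (Theorem \ref{CL}) and Moore's ergodicity theorem.

Here is the plan. We induce the action to a $G$-space $Y$. In a flat of the symmetric space we take a plane, on which the roots draw a periodic pattern of lines. Each vertex $x$ of the pattern carries a compact subgroup $K_x$ of $G$. We choose $K_x$-fixed points $y_x\in Y$, periodically, so as to minimize a finite sum of squared distances. To each vertex we attach a number, a quadratic analog of the angle excess at $y_x$. Wirtinger's inequality shows that these numbers are nonnegative, and triangle comparison shows that their sum is nonpositive. So they vanish, and this forces the lines of the pattern to become geodesics of $Y$.

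\begin{remark}
Several ideas are borrowed. Induction of CAT(0) spaces is used as in \cite{Mon,GKM}. Lemma \ref{bounded} adapts the way \cite{KS99,Duc} exploit finite rank. Minimizing a discrete energy and playing a spectral inequality at the vertices against triangle comparison is the nonlinear form of Garland's method \cite{Gar}, developed for simplicial complexes by Wang \cite{Wan} and by Izeki and Nayatani \cite{IN}. Gromov \cite{Gro} brought Wirtinger inequalities into that subject, and Lafforgue \cite{Laf} derived rigidity of $\mathrm{SL}_3(\R)$ from harmonic analysis on a compact subgroup. What we have not found in the literature is the use of the groups $K_x$ on a plane pattern, together with Lemma \ref{local}.
\end{remark}

\subsection{Rank one factors}\label{meaning}
The statement in \cite{Duc} (we refer to the arXiv version) asks that $G$ have higher rank and no compact factor, without saying whether the rank condition applies to each factor. It must. Indeed, Monod and Py \cite[Theorems B and C]{MP} constructed actions of $\mathrm{PO}(1,n)$ on the infinite dimensional hyperbolic space with no fixed point at infinity and no invariant totally geodesic subspace. An irreducible lattice in $\mathrm{PO}(1,n)^\circ\times\mathrm{PO}(1,n)^\circ$ acts there through its dense projection to one factor. In the last section we check that any factor of rank one leads to a counterexample.

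\begin{proposition}\label{sharp}
Let $G$ be a connected semisimple Lie group with finite center, no compact factor and real rank at least $2$, and let $\Gamma$ be any irreducible uniform lattice of $G$. If $G$ has a simple factor of real rank $1$, then $\Gamma$ acts on a Hadamard manifold $N$ of finite telescopic dimension, without fixed point in $N\cup\bo N$, in such a way that the conclusion of Theorem \ref{main} fails.
\end{proposition}

Thus, even under the wider reading of ``higher rank'', Theorem \ref{main} covers every pair $(G,\Gamma)$ for which the statement of \cite{Duc} is true.

\section{The induced space}

Until Section \ref{rankone} we keep the assumptions of Theorem \ref{main}. Let $\fg=\fk\oplus\fp$ be a Cartan decomposition, $K$ the corresponding compact connected subgroup, $X=G/K=\prod X_i$ the symmetric space and $o$ its base point. Let $\fa=\bigoplus\fa_i$ be a maximal abelian subspace of $\fp$, with restricted root system $\Sigma$ and Weyl group $W$.

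The manifold $N$ is a complete CAT(0) space, and each $\exp_p$ is a diffeomorphism whose inverse $\log_p$ is $1$-Lipschitz \cite[IX.3]{Lan}. We shall use two properties of complete CAT(0) spaces. A decreasing sequence of nonempty bounded closed convex sets has a common point \cite[Theorem 14]{Mon}. In a quadrilateral, the sum of the squares of the diagonals is at most the sum of the squares of the sides.

Fix a relatively compact Borel fundamental domain $\Omega$ for $\Gamma\backslash G$, and give it Haar measure $1$. Let $Y$ be the space of measurable maps $y\colon G\to N$, modulo null sets, that satisfy $y(\gamma g)=\gamma y(g)$ for $\gamma\in\Gamma$ and are square integrable on $\Omega$. Put
\[d(y,z)^2=\int_\Omega d(y(g),z(g))^2\,dg,\qquad (hy)(g)=y(gh)\quad(h\in G).\]
Then $Y$ is a complete CAT(0) space whose geodesics are obtained pointwise, and $G$ acts on it by isometries with continuous orbits \cite{Mon}. A compact subgroup $L$ of $G$ has a nonempty closed convex set of fixed points $Y^L$.

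For $y\in Y$, let $\Hc_y$ be the Hilbert space of $\Gamma$-equivariant vector fields along $y$ that are square integrable on $\Omega$. Working pointwise, we get inverse bijections $\exp_y\colon\Hc_y\to Y$ and $\log_y\colon Y\to \Hc_y$, and a parallel transport $\Pi_{y,z}\colon\Hc_y\to\Hc_z$ along $[y,z]$. We have $|\log_yz|=d(y,z)$ and
\begin{equation}\label{comp}
|\log_yz'-\log_yz|\leq d(z,z').
\end{equation}
The stabilizer of $y$ acts orthogonally on $\Hc_y$ and $\log_y$ is equivariant, so this representation is continuous by \eqref{comp}. The first variation formula in $N$ and dominated convergence give
\begin{equation}\label{first}
\frac{d}{ds}\Big|_{s=0}d(\exp_ysw,\exp_zsw')^2=-2\langle w,\log_yz\rangle-2\langle w',\log_zy\rangle.
\end{equation}

\begin{lemma}\label{flat}
If equality holds in \eqref{comp}, then $\Pi_{y,z}(\log_yz'-\log_yz)=\log_zz'$.
\end{lemma}

\begin{proof}
Equality holds pointwise almost everywhere, so we may assume that $y,z,z'$ are points of $N$. The claim is clear if they lie on one geodesic. Otherwise, the angle at $y$ equals its comparison angle, and the Flat Triangle Lemma \cite[II.2.9]{BH} shows that $\exp_y$ is distance preserving on the Euclidean triangle with vertices $0,\log_yz,\log_yz'$. It is therefore totally geodesic there, and takes constant vector fields to parallel ones. The image of the constant field $\log_yz'-\log_yz$ has value $\log_zz'$ at $z$.
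\end{proof}

The telescopic dimension enters only through the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CL}}]\label{CL}
Let $(D_n)$ be a decreasing sequence of nonempty closed convex subsets of a complete CAT(0) space of finite telescopic dimension. If $\bigcap D_n=\emptyset$, then $\bigcap\bo D_n\neq\emptyset$.
\end{theorem}

\begin{lemma}\label{bounded}
Let $a\in\fa$ have a nonzero component in each $\fa_i$. Let $(C_n)$ be a decreasing sequence of nonempty convex subsets of $Y^K$ such that $d(y,\exp(a)y)$ is bounded on $C_1$. Then some ball of $Y$ meets every $C_n$.
\end{lemma}

\begin{proof}
Since the factors of $X$ are isotropy irreducible, $\fk$ and $\Ad(\exp a)\fk$ generate $\fg$. So the compact set $S=K\cup\{\exp(\pm a)\}$ generates $G$, and by Baire's theorem each compact subset of $G$ lies in a power of $S$. Hence $d(y,hy)$ is bounded when $y\in C_1$ and $h$ stays in a compact set. Substituting $\gamma g'=gh$, we find for each $\gamma\in\Gamma$ a constant $R_\gamma$ such that
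\begin{equation}\label{double}
\int_\Omega\int_\Omega d(y(g),\gamma y(g'))^2\,dg\,dg'\leq\int_{\Omega^{-1}\gamma\Omega}d(y,hy)^2\,dh\leq R_\gamma^2\qquad(y\in C_1).
\end{equation}
For $p\in N$, let $\hat p\in Y$ be the map equal to $p$ on $\Omega$. Let $D_n\subseteq N$ be the closure of the convex set of those $p$ for which $d(\hat p,y)\leq R_1$ for some $y\in C_n$. By \eqref{double} with $\gamma=1$, this set is not empty: it contains a value of each $y\in C_n$. Taking $L^2$-norms over $\Omega\times\Omega$ in
\[d(p,\gamma p)\leq d(p,y(g))+d(y(g),\gamma y(g'))+d(y(g'),p),\]
we get $d(p,\gamma p)\leq2R_1+R_\gamma$ on $D_1$. So $\Gamma$ fixes $\bo D_1$ pointwise, and therefore $\bo D_1=\emptyset$. Theorem \ref{CL} gives a point $p\in\bigcap D_n$, and the ball of radius $R_1+1$ around $\hat p$ meets every $C_n$.
\end{proof}

\section{Harmonic configurations}

The vectors of $\fa$ on which all roots are integers form a lattice, which is Zariski dense. So we can choose a plane $P\subseteq\fa$, spanned by two such vectors, on which \emph{any two nonproportional roots are linearly independent}. Let $\Lambda$ be the intersection of this lattice with $P$, and fix a nonzero $u\in\Lambda$ in the kernel of some root. Each simple factor has two nonproportional roots, and they cannot both vanish on $u$. Hence $u$ has a nonzero component in each $\fa_i$.

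Fix a scale $t>0$. A \emph{wall} is a line $\{x\in P\mid\alpha(x)=c\}$ with $\alpha\in\Sigma$ and $c\in t\Z$. A \emph{vertex} is a point where two walls cross. The walls cut $P$ into convex polygons. We subdivide these by diagonals to obtain a $t\Lambda$-invariant triangulation. The group $t\Lambda$ acts freely on its vertices, edges and triangles, with finitely many orbits, and $\R u$ is a wall.

For $\alpha\in\Sigma\cup\{0\}$ and $x\in P$, put
\[\fk_\alpha=\fk\cap(\fg_\alpha+\fg_{-\alpha}),\qquad\fk_{\alpha,x}=\Ad(\exp x)\fk_\alpha.\]
The space $\fk_{\alpha,x}$ \emph{depends on $x$ only through $\alpha(x)$}. For a vertex $x$, put
\begin{equation}\label{kx}
\Sigma_x=\{\alpha\in\Sigma\mid\alpha(x)\in t\Z\},\qquad\fk_x=\fk_{0,x}\oplus\bigoplus_{\alpha\in\Sigma_x/\pm}\fk_{\alpha,x}.
\end{equation}
This sum is orthogonal for the Killing form. Observe that $\Ad(\exp(-x))\fk_x$ is the Lie algebra of the closed subgroup of $K$ centralizing the automorphism $\exp(2\pi i\ad x/t)$ of $\fg\otimes\C$. Thus $\fk_x$ is the Lie algebra of a compact connected subgroup $K_x$ of $G$. We have $K_0=K$, and $K_{x+\lambda}=\exp(\lambda)K_x\exp(-\lambda)$ for $\lambda\in t\Lambda$.

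A \emph{configuration} is a family $(y_x)$ of points of $Y$, indexed by the vertices, such that
\[y_x\in Y^{K_x}\qquad\text{and}\qquad y_{x+\lambda}=\exp(\lambda)y_x\quad\text{for all }\lambda\in t\Lambda.\]
Its \emph{energy} is the finite sum
\[E=\sum_{[x,x']}\frac{d(y_x,y_{x'})^2}{|x-x'|},\]
taken over the $t\Lambda$-orbits of edges contained in walls.

\begin{proposition}\label{exist}
There is a configuration of minimal energy.
\end{proposition}

\begin{proof}
Choosing orbit representatives identifies the set of configurations with a finite product of sets $Y^{K_x}$. This is a complete CAT(0) space, on which $E$ is convex and continuous. Let $\mathcal C_n$ be the sublevel set $\{E\leq\inf E+1/n\}$. The union of the walls is connected, so $d(y_0,y_x)$ is bounded on $\mathcal C_1$ for each vertex $x$. Since $y_{tu}=\exp(tu)y_0$, Lemma \ref{bounded} applies to the images of the sets $\mathcal C_n$ under $(y_x)\mapsto y_0$. It follows that one closed ball meets every $\mathcal C_n$, and so $\bigcap\mathcal C_n\neq\emptyset$.
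\end{proof}

We fix such a configuration. For a vertex $x$, let $v_x\colon P\to\Hc_{y_x}$ be the map that is linear on the sector spanned by each triangle at $x$ (translated to the origin) and satisfies
\[v_x(x'-x)=\log_{y_x}y_{x'}\qquad\text{for each neighbor }x'\text{ of }x.\]
It has the following two properties.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(a)] The values of $v_x$ on $P\cap\ker\alpha$ are fixed by $\exp(\fk_{\alpha,x})$, for $\alpha\in\Sigma_x\cup\{0\}$.
\item[(b)] Let $\pm e_1,\dots,\pm e_m$ be the unit directions of the walls through $x$. Then the vector $\sum_j(v_x(e_j)+v_x(-e_j))$ is orthogonal to all $K_x$-invariant vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x'$ is a neighbor of $x$ with $\alpha(x')=\alpha(x)$, then $\fk_{\alpha,x}=\fk_{\alpha,x'}$. So $\exp(\fk_{\alpha,x})$ fixes $y_x$ and $y_{x'}$, hence $\log_{y_x}y_{x'}$. This proves (a). If $w\in\Hc_{y_x}$ is $K_x$-invariant, we obtain new configurations by moving $y_x$ to $\exp_{y_x}sw$ and moving its $t\Lambda$-translates accordingly. By \eqref{first}, the derivative of their energy at $s=0$ is $-2\sum_j\langle w,v_x(e_j)+v_x(-e_j)\rangle$. This proves (b).
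\end{proof}

\section{A vanishing theorem}

Let $v$ be a continuous map from $P$ to a Hilbert space, linear on each of finitely many sectors covering $P$. Write $v(\theta)$ for its value at the unit vector $e$ of polar angle $\theta$, and set
\[Q(v)=\int_0^{2\pi}\big(|v'(\theta)|^2-|v(\theta)|^2\big)\,d\theta,\qquad b_e(v)=v'(\theta^+)-v'(\theta^-).\]
We call $b_e(v)$ the \emph{bend} of $v$ at $e$. It vanishes exactly when $v$ is linear near $e$. A linear map $L$ satisfies $L''+L=0$, so integration by parts gives $Q(v+L)=Q(v)$.

\begin{lemma}\label{wirt}
Assume that $v(e)+v(-e)=0$ for some unit vector $e$. Then $Q(v)\geq0$. If $Q(v)=0$, then $v=L+d(\cdot,\R e)\,\kappa$ for a linear map $L$ and a vector $\kappa$. In that case $b_e(v)=b_{-e}(v)$, and all other bends vanish.
\end{lemma}

\begin{proof}
After subtracting a linear map, we have $v(e)=v(-e)=0$. Wirtinger's inequality says that $\int_0^\pi|f'|^2\geq\int_0^\pi|f|^2$ whenever $f(0)=f(\pi)=0$, with equality only if $f(\theta)$ is $\sin\theta$ times a constant vector. Apply it to the two half circles bounded by $\pm e$.
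\end{proof}

The next lemma takes the place of the Bochner formula.

\begin{lemma}\label{local}
For every vertex $x$ we have $Q(v_x)\geq0$. If $Q(v_x)=0$, then for every unit vector $e$:
\begin{enumerate}
\item[(i)] $b_e(v_x)=b_{-e}(v_x)$;
\item[(ii)] $b_e(v_x)=0$ if no root of $\Sigma_x$ vanishes on $e$;
\item[(iii)] $b_e(v_x)=0$ if there are $\alpha,\beta\in\Sigma_x$, neither proportional nor orthogonal, with $\alpha(e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, $\Hc_{y_x}$ is an orthogonal sum of finite dimensional irreducible representations of $K_x$. Since $Q(v_x)$ is the sum of the values of $Q$ on the components of $v_x$, it is enough to treat one component $v$.

Suppose first that the representation is trivial, so that $v$ is real valued. By Lemma \ref{two}(b) and the intermediate value theorem, $v(e)+v(-e)=0$ for some unit vector $e$. Thus $Q(v)\geq0$. If $Q(v)=0$, then $v=L+d(\cdot,\R e)\kappa$, and Lemma \ref{two}(b) becomes $\kappa\sum_jd(e_j,\R e)=0$. At least two walls pass through $x$, so $\kappa=0$ and $v$ is linear.

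Suppose now that the representation is not trivial. Take a basis $(\xi_j)$ of $\fk_x$, orthonormal for the opposite of the Killing form and adapted to the decomposition \eqref{kx}. The Casimir operator $-\sum\xi_j^2$ is symmetric and commutes with $K_x$, so it is a scalar $c$. Thus $\sum|\xi_jw|^2=c|w|^2$ for every vector $w$, and $c>0$ because $K_x$ is connected. Therefore
\begin{equation}\label{casimir}
c\,Q(v)=\sum_jQ(\xi_jv).
\end{equation}
By Lemma \ref{two}(a), the map $\xi_jv$ vanishes on $P\cap\ker\alpha$ when $\xi_j\in\fk_{\alpha,x}$. This set is a line, or all of $P$ if $\alpha=0$. By Lemma \ref{wirt}, every term of \eqref{casimir} is nonnegative.

If $Q(v)=0$, every term vanishes. By Lemma \ref{wirt} again, $\fk_x$ annihilates $b_e(v)-b_{-e}(v)$, while $b_e(v)$ is annihilated by $\fk_{0,x}$ and by each $\fk_{\alpha,x}$ with $\alpha\in\Sigma_x$ and $\alpha(e)\neq0$. A vector annihilated by $\fk_x$ is zero, so (i) and (ii) follow.

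In case (iii), the roots vanishing on $e$ are the multiples of $\alpha$. Let $\alpha'\in\Sigma_x$ be one of them. The reflected root $s_\beta\alpha'=\alpha'-n\beta$, where $n$ is a nonzero integer, belongs to $\Sigma_x$. Neither $\beta$ nor $s_\beta\alpha'$ vanishes on $e$, so $\fk_{\beta,x}$ and $\fk_{s_\beta\alpha',x}$ annihilate $b_e(v)$. The reflection $s_\beta$ is induced by an element of $\exp(\fk_\beta)$ \cite[Proposition 6.52]{Kna}. Hence some element of $\exp(\fk_{\beta,x})$, which fixes $b_e(v)$, conjugates $\fk_{s_\beta\alpha',x}$ to $\fk_{\alpha',x}$. So $\fk_{\alpha',x}$ also annihilates $b_e(v)$, and $b_e(v)=0$.
\end{proof}

The reverse inequality is a Gauss--Bonnet count on the torus $P/t\Lambda$.

\begin{lemma}\label{global}
The sum of the numbers $Q(v_x)$ over the vertices modulo $t\Lambda$ is nonpositive. If it is zero, then equality holds in \eqref{comp} for $(y_x,y_{x'},y_{x''})$ whenever $x,x',x''$ span a triangle.
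\end{lemma}

\begin{proof}
Let $M$ be a linear map, and consider a sector of angle $\phi<\pi$ bounded by unit vectors $e$ and $e'$. Since $|M'|^2-|M|^2$ is the derivative of $\langle M,M'\rangle$, its integral over the corresponding arc is
\begin{equation}\label{sector}
\frac{(|Me|^2+|Me'|^2)\cos\phi-2\langle Me,Me'\rangle}{\sin\phi}.
\end{equation}
Let $T$ be a triangle with vertices $x,x',x''$. Let $L\colon P\to\R^2$ be the linear part of an affine map sending $T$ to a comparison triangle for $(y_x,y_{x'},y_{x''})$. On the two edge directions of $T$ at $x$, the maps $v_x$ and $L$ have the same norms. By \eqref{comp}, the scalar product in \eqref{sector} is at least as large for $v_x$ as for $L$. So the contribution of this corner to $Q(v_x)$ is at most the integral \eqref{sector} for $L$, with equality only if \eqref{comp} is an equality.

The three sectors of $T$ and their opposites tile the plane. Hence the three integrals for $L$ add up to $Q(L)/2=0$. It remains to sum over the triangles modulo $t\Lambda$.
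\end{proof}

\begin{theorem}\label{vanish}
All the maps $v_x$ are linear. In particular, the point $y_0\in Y^K$ satisfies
\[d(y_0,\exp(ntu)y_0)=n\,d(y_0,\exp(tu)y_0)\qquad\text{for all integers }n\geq1.\]
\end{theorem}

\begin{proof}
By Lemmas \ref{local} and \ref{global}, every $Q(v_x)$ is zero and \eqref{comp} is an equality at every corner. By Lemma \ref{local}(ii), bends can occur only along walls.

Let $[x,x']$ be an edge, with unit direction $e$ from $x$ to $x'$, and let $T=(x,x',x'')$ be a triangle containing it. Let $M$ and $M_1$ be the linear maps that agree with $v_x$ and $v_{x'}$ on the sectors of $T$. Then $M_1=\Pi_{y_x,y_{x'}}M$. Indeed, this is clear on $x'-x$, and on $x''-x'$ it is Lemma \ref{flat}. Applying this to both triangles containing the edge, we see that $b_e(v_x)=0$ if and only if $b_{-e}(v_{x'})=0$. Together with Lemma \ref{local}(i), this shows that if the bend along a wall vanishes at one of its vertices, it vanishes at all of them.

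Consider a wall $\{\alpha=c\}$. The root $\alpha$ belongs to an irreducible root system of rank at least $2$, so some root $\beta$ is neither proportional nor orthogonal to it. The wall crosses $\{\beta=0\}$ at a vertex, where its bend vanishes by Lemma \ref{local}(iii). Thus all bends vanish, and every $v_x$ is linear.

Finally, join the points $y_x$, for the successive vertices $x=su$ of the wall $\R u$, by geodesic segments parametrized affinely by $s$. The incoming and outgoing velocities at $y_x$ are $-v_x(-u)$ and $v_x(u)$, which are equal. So this path is a geodesic of constant speed, possibly zero. It passes through $\exp(ntu)y_0$ at time $nt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $y\in Y^K$ and $a\in\fa$, put
\[\varphi_y(a)=d(y,\exp(a)y)^2,\qquad\tau(a)=\lim_{s\to\infty}\varphi_y(sa)/s^2.\]
By subadditivity the limit exists and $\tau\leq\varphi_y$. It does not depend on $y$. The set $C_t=\{y\in Y^K\mid\varphi_y(tu)\leq\tau(tu)\}$ is closed and convex, and it is nonempty for every $t>0$ by Theorem \ref{vanish}. The triangle inequality gives $C_{t/2}\subseteq C_t$. By Lemma \ref{bounded}, one closed ball meets all the sets $C_{2^{-n}}$, so they have a common point $y$. We write $\varphi=\varphi_y$.

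The quadrilateral with vertices $y$, $\exp(a)y$, $\exp(a+a')y$, $\exp(a')y$ gives
\begin{equation}\label{par}
\varphi(a+a')+\varphi(a-a')\leq2\varphi(a)+2\varphi(a').
\end{equation}
The same inequality follows for $\tau$. Since $\tau$ is homogeneous of degree $2$, applying it to $a+a'$ and $a-a'$ yields the reverse inequality. So $\tau$ satisfies the parallelogram law and is a quadratic form. It is $W$-invariant, hence $\tau(a)=\sum c_i^2|a_i|^2$ with $c_i\geq0$.

Now $\varphi-\tau$ is nonnegative and satisfies \eqref{par}, so its zero set is a subgroup of $\fa$. This subgroup is closed and $W$-invariant, and contains every $2^{-n}u$. It therefore contains the linear span of $Wu$, which is $\fa$. Let $\delta$ be the pseudo-distance on $X$ given by $\delta^2=\sum c_i^2d_{X_i}^2$. Since $G=K\exp(\fa)K$, we have proved that
\begin{equation}\label{orbit}
d(y,hy)=\delta(o,ho)\qquad\text{for all }h\in G.
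\end{equation}

It remains to come back to $N$. Let $a\in\fp$ be nonzero. By \eqref{orbit}, $y$ is the midpoint of $\exp(-a)y$ and $\exp(a)y$, and this then holds pointwise almost everywhere. So the function $g\mapsto d(y(g),y(g\exp a))$ on $\Gamma\backslash G$ is invariant under $\exp a$. Since $\Gamma$ is irreducible, Moore's theorem \cite[Theorem 2.2.6]{Zim} says that every noncompact closed subgroup of $G$ acts ergodically on $\Gamma\backslash G$. The function is thus essentially constant, and \eqref{orbit} gives its value. As $G=\exp(\fp)K$ and $K$ fixes $y$, Fubini's theorem gives
\begin{equation}\label{pointwise}
d(y(g),y(g'))=\delta(go,g'o)
\end{equation}
for almost every pair $(g,g')$.

Let $A$ be the set of those $g$ for which \eqref{pointwise} holds for almost every $g'$. It is conull and $\Gamma$-invariant. Given $g_1,g_2\in A$, let $g'$ tend to $g_1$ among the elements for which \eqref{pointwise} holds with both $g_1$ and $g_2$. We find that \eqref{pointwise} holds for $(g_1,g_2)$. Since $A$ is dense and $N$ is complete, $y|_A$ defines a $\Gamma$-equivariant distance preserving map
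\[f\colon\prod_{c_i>0}(X_i,c_i\,d_{X_i})\longrightarrow N.\]
The product is not a point, because $\Gamma$ fixes no point of $N$. The map $f$ preserves geodesics and angles, so in exponential coordinates it is a linear isometric embedding. It is therefore a smooth isometric totally geodesic embedding.
\end{proof}

\section{Rank one factors}\label{rankone}

This section plays no role in the proof of Theorem \ref{main}. We perturb a warped product of Bishop and O'Neill \cite{BO}, in the spirit of Anderson's negatively curved vector bundles \cite{And}, so as to reproduce the minimal orbits found in \cite{MP}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $(X_1,\sigma)$ be a rank one factor of $X$, scaled to have curvature at most $-1$, and let $G_1$ be the identity component of its isometry group. Since $G$ is not simple and $\Gamma$ is irreducible, $\Gamma$ projects densely to each simple factor, and in particular to $G_1$.

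Let $\Hc=L^2(G_1)$, with the left regular representation. Choose a nonzero smooth traceless symmetric $2$-tensor $B$ on $X_1$ with compact support, and set
\[B_w=\int_{G_1}w(g)\,g_*B\,dg\qquad(w\in\Hc).\]
The map $w\mapsto B_w$ is linear, equivariant and nonzero. Each $B_w$ is traceless, and the Cauchy--Schwarz inequality gives bounds $|\nabla^kB_w|\leq C_k\|w\|$. Let $\chi$ be a smooth compactly supported function on $\R$ with $\chi(0)=1$. On $N=X_1\times\Hc$, consider the $G_1$-invariant tensors
\[\sigma_\varepsilon=\Big(\|dw\|^2-\frac{\langle w,dw\rangle^2}{1+\|w\|^2}\Big)+(1+\|w\|^2)\,\sigma+\varepsilon\chi(\|w\|^2)B_w.\]
The first term is the hyperbolic metric on $\Hc$. So $\sigma_0$ is a complete warped product, whose warping function $F=\sqrt{1+\|w\|^2}$ satisfies $\operatorname{Hess}F=F\cdot\mathrm{Id}$ and $|\nabla F|^2=F^2-1$. By the curvature formula of \cite[\S7]{BO}, its curvature is at most $-1$. The last term is supported where $w$ is bounded, and there it is uniformly $O(\varepsilon)$ with its first two derivatives. So for small $\varepsilon>0$ the metric $\sigma_\varepsilon$ is bi-Lipschitz to $\sigma_0$ and has curvature at most $-1/2$. With this metric, $N$ is a Gromov hyperbolic Hadamard manifold, and hence has telescopic dimension $1$ \cite{CL}.

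The orbit $Z_0=X_1\times\{0\}$ has normal space $\Hc$, and its second fundamental form in the direction $w$ is $-\varepsilon B_w/2$. Thus $Z_0$ is minimal but not totally geodesic. It is a quasi-isometrically embedded copy of $X_1$. By density, $\Gamma$ contains two hyperbolic isometries of $X_1$ with no common fixed point in $\bo X_1$. They are hyperbolic on $N$ as well, with the same fixed points at infinity. So $\Gamma$ fixes no point of $N\cup\bo N$.

Suppose that the conclusion of Theorem \ref{main} holds, and let $Z$ be the image of the embedding. Since $N$ contains no flat plane, $Z$ is a copy of a single factor of $X$, and all $\Gamma$-orbits in $Z$ are dense in $Z$. The set $Z$ is closed and $\Gamma$-invariant, hence $G_1$-invariant. So the function $\rho=d(\cdot,Z)$ is constant on $Z_0$.

In negative curvature, $\rho$ is smooth outside $Z$, and the second variation formula shows that its Hessian is positive definite on $\ker d\rho$. As $Z_0$ is minimal, the Laplacian of $\rho|_{Z_0}$ is the trace of this Hessian on $TZ_0$. That trace would be positive if $Z_0$ were disjoint from $Z$, which is absurd for a constant function. Hence $Z_0\subseteq Z$. Since $Z_0$ is closed and $\Gamma$-invariant, $Z_0=Z$. This is a contradiction, because $Z_0$ is not totally geodesic.
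\end{proof}

\end{document}
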